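\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\numberwithin{equation}{section}

\title[Curvature positivity near a boundary]{A short proof of Chow's theorem on curvature positivity near a boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ and $\tilde g$ be Riemannian metrics on a compact manifold which coincide along the boundary. Chow showed that, under convexity hypotheses, one can pass from $\tilde g$ near the boundary to $g$ in the interior while keeping positive curvature operator, PIC, PIC1, PIC2 or positive scalar curvature. We give a short proof that treats the five conditions together. It uses one explicit formula with one concave cut-off function, the principal part of the curvature tensor, and the Gauss equation. The same formula also makes the boundary totally geodesic.
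\end{abstract}

\maketitle

\section{Introduction}

A positively curved metric can often be bent near the boundary without losing its positivity, provided that the bending decreases the second fundamental form. For scalar curvature, this principle underlies the doubling construction of Gromov and Lawson \cite{GL}, Miao's positive mass theorem with corners \cite{Miao}, and the counterexample of Brendle, Marques and Neves \cite{BMN} to Min-Oo's conjecture. For Ricci curvature it appears in Perelman's gluing theorem \cite{Per}. Chow \cite{Chow} extended the deformation theorem of \cite{BMN} to the curvature operator and to the isotropic curvature conditions of \cite{MM,BS}. This note gives a short, self-contained proof of Chow's results.

Throughout, $M$ is a compact manifold of dimension $n\geq 2$ with smooth boundary, and all metrics are smooth. Tensors are extended complex multilinearly, and $R(X,Y,X,Y)$ is the sectional curvature when $X,Y$ are orthonormal.

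\begin{definition}
A metric $g$ has \emph{positive curvature operator} if its curvature tensor $R$ is positive definite on two-vectors. Next, consider the inequality $R(z,w,\bar z,\bar w)>0$ for linearly independent complex tangent vectors $z,w$. The metric is called
\begin{itemize}
\item[(i)] \emph{PIC} if it holds whenever $g(z,z)=g(z,w)=g(w,w)=0$;
\item[(ii)] \emph{PIC1} if it holds whenever $g(z,z)g(w,w)=g(z,w)^2$;
\item[(iii)] \emph{PIC2} if it always holds.
\end{itemize}
\end{definition}

Let $A_g(X,Y)=g(D_XY,\nu)$ be the second fundamental form of $\partial M$ for the inward unit normal $\nu$, and let $H_g$ be its trace. A symmetric bilinear form on a Euclidean space is \emph{weakly $m$-positive} if its trace on every $m$-dimensional subspace is nonnegative. Equivalently, the sum of its $m$ smallest eigenvalues is nonnegative.

\begin{maintheorem}
Let $g$ and $\tilde g$ be metrics on $M$ with $g=\tilde g$ at every point of $\partial M$, and let $U$ be an open neighborhood of $\partial M$. There are metrics $\hat g_\lambda$, $\lambda>\lambda^*$, each equal to $g$ outside $U$ and to $\tilde g$ near $\partial M$, with the following properties.
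\begin{itemize}
\item[(i)] As $\lambda\to\infty$, $\hat g_\lambda\to g$ in $C^\alpha$ for every $\alpha\in[0,1)$.
\item[(ii)] Let $A_g\geq A_{\tilde g}$. If $g$ and $\tilde g$ both have positive curvature operator, are both PIC1, or are both PIC2, then $\hat g_\lambda$ has the same property.
\item[(iii)] Let $A_g-A_{\tilde g}$ be weakly $2$-positive. If $g$ and $\tilde g$ are PIC, so is $\hat g_\lambda$.
\item[(iv)] Let $H_g\geq H_{\tilde g}$. If $g$ and $\tilde g$ have positive scalar curvature, so does $\hat g_\lambda$.
\end{itemize}
\end{maintheorem}

This contains \cite[Main Theorem 1]{Chow}. The assumptions there are $A_g>A_{\tilde g}\geq0$ in (ii), the same inequalities for traces on two-planes in (iii), and $H_g\geq H_{\tilde g}>0$ in (iv). Similarly, the next statement contains \cite[Main Theorem 2]{Chow}, where the boundary is convex, two-convex or mean-convex.

\begin{maintheorem}
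Let $g$ be a metric on $M$, and let $U$ be an open neighborhood of $\partial M$. There are metrics $\hat g_\lambda$, $\lambda>\lambda^*$, equal to $g$ outside $U$, with the following properties.
\begin{itemize}
\item[(i)] As $\lambda\to\infty$, $\hat g_\lambda\to g$ in $C^\alpha$ for every $\alpha\in[0,1)$.
\item[(ii)] The boundary is totally geodesic for $\hat g_\lambda$.
\item[(iii)] Let $A_g\geq0$. If $g$ has positive curvature operator, is PIC1, or is PIC2, then $\hat g_\lambda$ has the same property.
\item[(iv)] Let $A_g$ be weakly $2$-positive. If $g$ is PIC, so is $\hat g_\lambda$.
\item[(v)] Let $H_g\geq0$. If $g$ has positive scalar curvature, so does $\hat g_\lambda$.
\end{itemize}
\end{maintheorem}

Several routes to results of this kind are known. Chow follows \cite{BMN}, joining a cut-off at scale $\lambda^{-1}$ to a logarithmic one at scale $e^{-\lambda^2}$ and expanding the curvature tensor in each region. His second theorem also requires the construction of a positively curved collar. Schlichting \cite{Sch} proved closely related gluing theorems, building on Kosovski\u{\i} \cite{Kos}. Reiser and Wraith \cite{RW} combine Perelman's cubic interpolation with a mollification, and Liu, Liu and Yau \cite{LLY} apply this method to modified curvature operators. For sectional curvature, \cite[Appendix A]{CDNZ} averages the metric in the normal direction and uses the Gauss, Codazzi and radial curvature equations. The most general results are those of Frerichs \cite{Fr}, who treats curvature cones and families of metrics by the two-stage scheme of B\"ar and Hanke \cite{BH}, which rests on their local flexibility lemma. In particular, gluing under weak boundary inequalities is known, and our contribution is the proof.

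The idea is as follows. Write $\tilde g=g+\rho S$, where $\rho$ is the distance to $\partial M$. Up to a small correction, our metric is $g+\lambda^{-1}\chi(\lambda\rho)S$ with $\chi$ concave. At each point we compare it with $g_t=(1-t)g+t\tilde g$, where $t$ is the value of $\chi'(\lambda\rho)$ at that point. The two curvature tensors differ essentially by a single term, which has the favorable sign. If $t$ is near $0$ or $1$, then $g_t$ is already positively curved. Otherwise the favorable term is large, except on two-vectors tangent to the boundary, and on those the curvature of $g_t$ is concave in $t$. This comparison lets us take $\chi$ linear near $0$. We therefore need no logarithmic cut-off, mollification or flexibility lemma, and we never compute the lower-order terms of the curvature.

The ansatz $g+\lambda^{-1}\chi(\lambda\rho)S$ comes from \cite{BMN}, and the role of the contraction of a two-vector with $d\rho$ comes from \cite{Chow}. The concavity supplied by the Gauss equation is used for sectional curvature in \cite[Section 2.1]{RW}. Making a weak boundary inequality strict by a small perturbation is standard; see \cite[Section 2]{RW}. Our compactness argument is the usual proof of Finsler's lemma on quadratic forms.

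\section{Auxiliary Results}

Let $\varphi$ be a complex two-vector, with antisymmetric components $\varphi^{ij}$. For a curvature tensor $R$, a real one-form $\theta$, a real symmetric bilinear form $B$ and a complex vector $v$, put
\[
R[\varphi]=\tfrac14R_{ijkl}\,\varphi^{ij}\bar\varphi^{kl},\qquad
(\iota_\theta\varphi)^j=\theta_i\varphi^{ij},\qquad
B[v]=B(v,\bar v),
\]
and let $(B\wedge B)_{ijkl}=B_{ik}B_{jl}-B_{il}B_{jk}$. Thus $R[z\wedge w]=R(z,w,\bar z,\bar w)$ and $\iota_\theta(z\wedge w)=\theta(z)w-\theta(w)z$. The vector $\iota_\theta\varphi$ lies in the complexification of $\ker\theta$, and it vanishes exactly when $\varphi$ is a complex two-vector of $\ker\theta$. In that case we call $\varphi$ \emph{tangent} to $\ker\theta$. To include scalar curvature, we also allow $\varphi$ and $v$ to be finite lists. Then $\iota_\theta$ acts on each entry, and square brackets denote the sum over the entries.

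For each curvature condition we define a number $m$, and the \emph{$h$-tests} of an inner product $h$, as follows.
\begin{itemize}
\item Positive curvature operator: $m=1$, and the tests are the unit complex two-vectors.
\item PIC1, PIC2 and PIC: $m=1$, $1$ and $2$ respectively. The tests are the products $z\wedge w$, where $z,w$ are as in the Definition (with $h$ for $g$) and are orthonormal for the Hermitian product $h(z,\bar w)$. There are no PIC tests if $n<4$, so for PIC we assume $n\geq4$.
\item Positive scalar curvature: $m=n-1$, and the tests are the lists $(e_i\wedge e_j)_{i<j}$, where $e_1,\dots,e_n$ is an $h$-orthonormal basis.
\end{itemize}
A metric $h$ satisfies the condition if and only if $R_h[\varphi]>0$ for all $h$-tests $\varphi$ at all points. Tests are bounded and are defined by closed conditions. Hence, if $h_j\to h$, any sequence of $h_j$-tests has a subsequence converging to an $h$-test.

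From now on we fix one of the five conditions. The metrics we construct will not depend on this choice.

\begin{lemma}[cf.\ {\cite[Lemmas 2.2 and 2.3]{Chow}}]\label{algebra}
Let $\theta\neq0$, let $B$ be a symmetric bilinear form on $\ker\theta$ which is weakly $m$-positive with respect to $h$, and let $\varphi$ be an $h$-test. Then $B[\iota_\theta\varphi]\geq0$. If $\varphi$ is tangent to $\ker\theta$, then also $(B\wedge B)[\varphi]\geq0$.
\end{lemma}

\begin{proof}
For positive curvature operator, PIC1 and PIC2, the eigenvalues $b_i$ of $B$ are nonnegative. This gives the first claim. For tangent $\varphi$, we have $(B\wedge B)[\varphi]=\sum_{i<j}b_ib_j|\varphi^{ij}|^2\geq0$ in an orthonormal eigenbasis.

For PIC, let $\varphi=z\wedge w$. Every $u=X+iY$ in the span of $z,w$ satisfies $h(u,u)=0$, so $X$ and $Y$ are orthogonal and of equal length. If $\theta(u)=0$, it follows that $B[u]=B(X,X)+B(Y,Y)\geq0$. This applies to $u=\iota_\theta\varphi$. If $\varphi$ is tangent, it applies to the whole span. Then $(B\wedge B)[\varphi]$ is the determinant of a nonnegative Hermitian form on that span.

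For scalar curvature, extend $B$ by zero in the direction normal to $\ker\theta$. Then
\[
B[\iota_\theta\varphi]=\sum_{i\neq j}\big(\theta_i^2B_{jj}-\theta_i\theta_jB_{ij}\big)=|\theta|_h^2\operatorname{tr}_hB\geq0 .
\]
No test is tangent to $\ker\theta$ in this case.
\end{proof}

Given $g$, fix a smooth function $\rho$ on $M$ which is positive in the interior and equals the $g$-distance to $\partial M$ near $\partial M$.

\begin{lemma}\label{gauss}
Let $g_t=g+t\rho S$, $t\in[0,1]$, be metrics on $M$, and put $B=\frac12S|_{T\partial M}$. Then $A_{g_t}=A_g-tB$. If $B$ is weakly $m$-positive and $\varphi$ is a $g$-test tangent to $\partial M$, then $t\mapsto R_{g_t}[\varphi]$ is concave.
\end{lemma}

\begin{proof}
Along $\partial M$ the metrics $g_t$ coincide, so they have the same unit normal $\nu$ and induce the same metric. In the Koszul formula for $2A_{g_t}(X,Y)$, the tensor $t\rho S$ contributes only $-\nu(t\rho S(X,Y))=-tS(X,Y)$. Hence $A_{g_t}=A_g-tB$. The Gauss equation now reads
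\begin{equation}\label{eq:gauss}
R_{g_t}[\varphi]=R_{\partial M}[\varphi]-\big((A_g-tB)\wedge(A_g-tB)\big)[\varphi].
\end{equation}
This is a polynomial in $t$ of degree at most two. The coefficient of $t^2$ is $-(B\wedge B)[\varphi]$, which is nonpositive by Lemma \ref{algebra}.
\end{proof}

\section{Curvature of the Interpolating Metrics}

Let $\tilde g$ be a metric on $U$ with $\tilde g=g$ along $\partial M$. Fix a smooth function $\psi:M\to[0,1]$, supported in $U$ and equal to $1$ near $\partial M$. Since $\tilde g-g$ vanishes on $\partial M$, the tensor $S=\psi(\tilde g-g)/\rho$ is smooth on $M$. For $t\in[0,1]$, consider the metrics
\[
g_t=g+t\rho S=(1-t\psi)g+t\psi\tilde g .
\]
Near $\partial M$ we have $g_1=\tilde g$, so $S|_{T\partial M}=2(A_g-A_{\tilde g})$ by Lemma \ref{gauss}.

Let $\chi:[0,\infty)\to[0,1]$ be a smooth concave function with $\chi(0)=0$, $\chi'(0)=1$ and $\chi'=0$ on $[1,\infty)$. Define
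\begin{equation}\label{eq:def}
\hat g_\lambda=(1-\lambda^{-1/2}\psi\rho)\,g+\lambda^{-1}\chi(\lambda\rho)\,S_\lambda,
\qquad S_\lambda=S+\lambda^{-1/2}\psi g .
\end{equation}
The terms with $\lambda^{-1/2}$ serve only to allow equality in the boundary hypotheses.

The difference $\hat g_\lambda-g$ is supported in $U$, is $O(\lambda^{-1/2})$ in $C^0$, and is bounded in $C^1$. Hence $\hat g_\lambda$ is a metric for large $\lambda$, and $\hat g_\lambda\to g$ in $C^\alpha$ for every $\alpha<1$ by interpolation. For each constant $t$, we can rewrite \eqref{eq:def} as
\begin{equation}\label{eq:diff}
\hat g_\lambda-g_t=u\,S_\lambda-\lambda^{-1/2}(1-t)\psi\rho\,g,
\qquad u=\lambda^{-1}\chi(\lambda\rho)-t\rho .
\end{equation}

\begin{proposition}\label{estimate}
Suppose that $A_g-A_{\tilde g}$ is weakly $m$-positive. There is a constant $C$ such that, for all large $\lambda$, all $x\in M$ and all $\hat g_\lambda$-tests $\varphi$ at $x$,
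\begin{equation}\label{eq:est}
R_{\hat g_\lambda}[\varphi]\geq R_{g_t}[\varphi]+\tfrac14\lambda^{1/2}|\chi''(s)|\,g[v]-C\lambda^{-1/2},
\end{equation}
where $s=\lambda\rho(x)$, $t=\chi'(s)$ and $v=\iota_{d\rho}\varphi$.
\end{proposition}

\begin{proof}
We work in a fixed finite atlas, so that all error terms are uniform in $x$ and $\varphi$. The curvature of any metric $h$ has the form
\[
R_{ijkl}=\tfrac12\big(\partial_j\partial_kh_{il}+\partial_i\partial_lh_{jk}-\partial_i\partial_kh_{jl}-\partial_j\partial_lh_{ik}\big)+F_{ijkl}(h,\partial h),
\]
where $F$ is a smooth function. By the antisymmetry of $\varphi$,
\[
R_h[\varphi]=-\tfrac12\,\partial_i\partial_kh_{jl}\,\varphi^{ij}\bar\varphi^{kl}+F(h,\partial h)[\varphi].
\]
Apply \eqref{eq:diff} with the constant $t=\chi'(s)$. Since $0\leq s\chi'(s)\leq\chi(s)\leq1$, at the point $x$ we have
\[
0\leq u\leq\lambda^{-1},\qquad du=0,\qquad \partial_i\partial_ku=\lambda\chi''(s)\,\partial_i\rho\,\partial_k\rho .
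\]
The tensors $S_\lambda$ are bounded in $C^2$. So, up to errors $O(\lambda^{-1/2})$, the metrics $\hat g_\lambda$ and $g_t$ have the same value and first derivatives at $x$, and their second derivatives differ by $\lambda\chi''(s)\,\partial_i\rho\,\partial_k\rho\,S_\lambda$. As $\chi''\leq0$, this gives
\begin{equation}\label{eq:key}
R_{\hat g_\lambda}[\varphi]=R_{g_t}[\varphi]+\tfrac12\lambda|\chi''(s)|\,S_\lambda[v]+O(\lambda^{-1/2}).
\end{equation}

If $s\geq1$, then $\chi''(s)=0$ and we are done. Otherwise $\rho(x)<\lambda^{-1}$, so $\psi(x)=1$ and $\hat g_\lambda-g=O(\lambda^{-1})$ at $x$. By the min-max principle, the eigenvalues of $S$ on $\ker d\rho$ with respect to $\hat g_\lambda$ are within $O(\lambda^{-1})$ of the eigenvalues of $2(A_g-A_{\tilde g})$ at the nearest boundary point. Adding $\frac12\lambda^{-1/2}g$ to $S$ raises each of them by at least $\frac14\lambda^{-1/2}$. Hence, for large $\lambda$, the form
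\[
S+\tfrac12\lambda^{-1/2}g=S_\lambda-\tfrac12\lambda^{-1/2}g
\]
is weakly $m$-positive on $\ker d\rho$ with respect to $\hat g_\lambda$. Lemma \ref{algebra} yields $S_\lambda[v]\geq\frac12\lambda^{-1/2}g[v]$. Substituting this in \eqref{eq:key} proves \eqref{eq:est}.
\end{proof}

\begin{proposition}\label{limit}
Suppose that $g$ satisfies the curvature condition and that $A_g-A_{\tilde g}$ is weakly $m$-positive. If $\hat g_\lambda$ fails the condition for arbitrarily large $\lambda$, then there are $s\in[0,1)$ and a $g$-test $\varphi$ at a point of $\partial M$ such that
\begin{itemize}
\item[(a)] $R_{g_t}[\varphi]\leq0$ for $t=\chi'(s)$;
\item[(b)] $\chi''(s)=0$, or $\varphi$ is tangent to $\partial M$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $\lambda_j\to\infty$ and $\hat g_{\lambda_j}$-tests $\varphi_j$ at points $x_j$ with $R_{\hat g_{\lambda_j}}[\varphi_j]\leq0$. Put $s_j=\min\{\lambda_j\rho(x_j),1\}$. Since $\chi'$ and $\chi''$ vanish on $[1,\infty)$, the estimate \eqref{eq:est} gives
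\[
R_{g_{\chi'(s_j)}}[\varphi_j]+\tfrac14\lambda_j^{1/2}|\chi''(s_j)|\,g[\iota_{d\rho}\varphi_j]\leq C\lambda_j^{-1/2}.
\]
Pass to a subsequence such that $s_j\to s$, $x_j\to x$, and $\varphi_j$ converges to a $g$-test $\varphi$ at $x$. The first term on the left converges to $R_{g_{\chi'(s)}}[\varphi]$ and the second is nonnegative, so (a) holds. The second term is also bounded above, which forces $\chi''(s)\,\iota_{d\rho}\varphi=0$.

If $s=1$, then (a) says $R_g[\varphi]\leq0$, contrary to the hypothesis. So $s<1$, and $\rho(x_j)<\lambda_j^{-1}$ for large $j$. Hence $x\in\partial M$, and (b) follows.
\end{proof}

\section{Proof of Main Theorem 1}

Choose $\chi$ with $\chi(s)=s$ on $[0,\frac12]$ and $\chi''<0$ on $(\frac12,1)$. For example, let $-\chi''$ be a bump function of integral $1$ which is positive exactly on $(\frac12,1)$. Define $\hat g_\lambda$ by \eqref{eq:def}. We have already seen that $\hat g_\lambda=g$ outside $U$ and that (i) holds. By \eqref{eq:diff} with $t=1$, we have $\hat g_\lambda=g_1=\tilde g$ near $\partial M$.

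In each of (ii)--(iv), the hypothesis says that $A_g-A_{\tilde g}$ is weakly $m$-positive and that $g$ and $\tilde g$ satisfy the curvature condition. Suppose that $\hat g_\lambda$ fails it for arbitrarily large $\lambda$, and take $s$, $t$ and $\varphi$ from Proposition \ref{limit}. As $g=\tilde g$ along $\partial M$, $\varphi$ is a test for both metrics. Thus
\[
R_{g_0}[\varphi]>0\qquad\text{and}\qquad R_{g_1}[\varphi]>0 .
\]
If $\chi''(s)=0$, then $s\leq\frac12$ and $t=1$, which contradicts (a). Otherwise $\varphi$ is tangent to $\partial M$. Then the concavity in Lemma \ref{gauss} gives $R_{g_t}[\varphi]>0$, which again contradicts (a).

So each of the finitely many implications in (ii)--(iv) holds for all large $\lambda$. We choose $\lambda^*$ large enough for all of them. \qed

\section{Proof of Main Theorem 2}

Shrink $U$ to a geodesic collar, and let $\tilde g=d\rho^2+g_{\partial M}$ be the product metric on it. Then $\tilde g=g$ along $\partial M$ and $A_{\tilde g}=0$. This time choose $\chi$ with $\chi''<0$ on all of $[0,1)$, and define $\hat g_\lambda$ by \eqref{eq:def}. As before, $\hat g_\lambda=g$ outside $U$ and (i) holds. By \eqref{eq:diff} with $t=1$, we have $\hat g_\lambda-\tilde g=O(\rho^2)$ for each fixed $\lambda$. Hence $A_{\hat g_\lambda}=A_{\tilde g}=0$, which is (ii).

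In each of (iii)--(v), the hypothesis says that $A_g=A_g-A_{\tilde g}$ is weakly $m$-positive and that $g$ satisfies the curvature condition. Suppose that $\hat g_\lambda$ fails it for arbitrarily large $\lambda$, and take $s$, $t$ and $\varphi$ from Proposition \ref{limit}. Since $\chi''(s)\neq0$, the test $\varphi$ is tangent to $\partial M$. The Gauss equation \eqref{eq:gauss} with $B=A_g$, together with Lemma \ref{algebra}, gives
\[
R_{g_t}[\varphi]=R_g[\varphi]+t(2-t)\,(A_g\wedge A_g)[\varphi]>0 .
\]
This contradicts (a). Hence (iii)--(v) hold once $\lambda^*$ is large enough. \qed

\end{document}
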